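# Convergent semidefinite relaxations for affine homogeneous quadratic integral inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimization of a linear cost subject to a one-dimensional affine homogeneous quadratic integral inequality with polynomial coefficients. Fantuzzi, Wynn, Goulart and Papachristodoulou bounded the optimal cost from both sides with semidefinite programs (SDPs). Their upper bounds may fail to converge, or even to exist, and they gave no rate for either bound. First, we prove that every inequality that holds strictly in $L^2$ has a polynomial sum-of-squares certificate, after a change of variables that separates the boundary conditions. The number of unknown functions and the order of the derivatives are arbitrary, and the leading coefficient may degenerate in any way. This gives nested inner SDP relaxations that converge whenever a strictly feasible point exists. Without that hypothesis, no SDP hierarchy with algebraic data can converge in general. Second, when the set of minimizers is nonempty and bounded and the leading coefficient is positive definite there, we show that SDPs of size $O(N)$ enclose the optimal cost to within $O(\rho^{-2N})$, and we identify the sharp value of $\rho$.

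## 1 Introduction

Lyapunov and dissipation arguments for partial differential equations often lead to an inequality between integrals of a function and its derivatives. The inequality must hold for all functions obeying given boundary conditions (BCs), and it contains parameters that one wishes to optimize.

Fantuzzi, Wynn, Goulart and Papachristodoulou [1] treated the one-dimensional homogeneous quadratic case with two families of SDPs. Their outer relaxations test the inequality on polynomials and give lower bounds on the cost. Their inner relaxations estimate the tails of Legendre series and give upper bounds. They asked when the inner relaxations are feasible and convergent. They also gave one example where these are never feasible, and another where they stall numerically.

A second approach, due to Valmorbida, Ahmadi and Papachristodoulou [2], adds a total derivative to the integrand and asks for a sum-of-squares (SOS) decomposition. The closest result to ours is that of Chernyavsky, Bramburger, Fantuzzi and Goluskin [3]. They proved that such relaxations converge for three special classes of first-order problems, which include Sturm–Liouville eigenvalues and Poincaré constants. Fantuzzi and Tobasco [4] proved sharpness of the underlying infinite-dimensional relaxation under structural hypotheses such as convexity. For Schrödinger operators, Liu [5] obtained spectral Galerkin enclosures of width $O(N^{-2})$ that need no prior spectral information. On the algebraic side, Schmüdgen's Positivstellensatz for differential operators on $\mathbb R^d$ [6] requires a positive leading symbol and uses denominators. We know of no convergence theorem for inner relaxations that covers the whole class in [1].

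Our contributions are:

1. We prove that polynomial SOS certificates exist for all strict inequalities in this class, with no ellipticity assumption (Theorem 1).
2. We construct nested inner SDP relaxations that converge for every strictly feasible problem (Theorem 2).
3. We prove a sharp geometric rate for the gap between inner and outer bounds in the elliptic case (Theorem 3).

We use several classical ideas: storage functions [7], Goh's transformation [8], principal solutions of Riccati equations [9], and lower bounds from Bessel's inequality [10, 11]. The main new ingredient is Lemma 1, which carries a solution of a Riccati inequality smoothly through a singular point.

Section 2 states the problem. Outer and inner relaxations are treated in §3 and §4, and rates in §5. Section 6 gives examples and shows that the results are sharp, and §7 concludes. The longer proofs are in the appendices.

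**Notation.** The $L^2(-1,1)$ norm is $\|\cdot\|$, and $P_N$ is the $L^2$ projection onto polynomials of degree at most $N$. For a multi-index $k$, the norm of $H^k=\prod_iH^{k_i}(-1,1)$ is $\|\cdot\|_k$. A quadratic form and its bilinear form share a symbol. Constants $C$ may change from line to line. A function is *flat* at $0$ if it and all its derivatives are $O(|x|^m)$ for every $m$.

## 2 Optimization with quadratic integral inequalities

Let $w=(w_1,\dots,w_q)$ and $k_1,\dots,k_q\ge1$, and put $K=\max k_i$ and $n=\sum k_i$. Collect the derivatives $\partial^\alpha w_i$ with $\alpha<k_i$ in $y\in\mathbb R^n$, and the top derivatives $\partial^{k_i}w_i$ in $v\in\mathbb R^q$. Then $y'=Ay+Bv$ for constant matrices $A,B$. Write $z=(y,v)$, and let

$$F(x;\gamma)=\begin{bmatrix}Q&R^T\\R&S\end{bmatrix}$$

be a real symmetric matrix that is polynomial of degree at most $d_F$ in $x$ and affine in $\gamma\in\mathbb R^s$. Given a subspace $\mathbb B\subset\mathbb R^{2n}$, set $\mathcal H=\{w\in H^k:(y(-1),y(1))\in\mathbb B\}$. We study

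$$p^\star=\inf_{\gamma\in T}c^T\gamma,\qquad T=\Big\{\gamma:\ \mathcal F_\gamma(w):=\int_{-1}^1z^TF(x;\gamma)z\,dx\ge0\ \ \forall w\in\mathcal H\Big\}.\tag{1}$$

The set of minimizers is $T^\star$. A point $\gamma$ is *strictly feasible* if $\mathcal F_\gamma(w)\ge\varepsilon\|w\|^2$ on $\mathcal H$ for some $\varepsilon>0$. It is *elliptic* if $S(x;\gamma)\succ0$ on $[-1,1]$. Strict feasibility involves no derivatives of $w$, and it does not imply ellipticity.

**Remark 1.** In [1], $w$ is of class $C^m$ and the BCs may involve derivatives of order $j\ge k_i$. Such a boundary value can be changed by adding a bump $\delta^j\phi((x\pm1)/\delta)$, whose $H^{k_i}$ norm is $O(\delta^{1/2})$. Hence the space used in [1] is dense in a space $\mathcal H$ as above, and the feasible sets coincide.

**Remark 2.** The BCs are *separated* if $\mathbb B=\mathbb B_-\times\mathbb B_+$. This can always be arranged by taking $\big(w(\tfrac{x-1}2),w(\tfrac{1-x}2)\big)$ as the unknown. The original BCs then act at $x=-1$, and matching conditions act at $x=1$. This doubles $q$ and preserves $T$ and strict feasibility.

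### 2.1 Motivating examples

The two problematic examples in [1], both with Dirichlet BCs, are

$$\int_{-1}^1\big[x^2w_1'^2+w_2'^2-\gamma w_1w_2\big]dx\ge0,\tag{2}$$

$$\int_{-1}^1\big[w_1'^2+w_2'^2+\gamma_1x^2w_1'w_2'+2\gamma_2w_1w_2\big]dx\ge0.\tag{3}$$

The inner SDPs of [1] are always infeasible for (2), and they stall for (3). Both examples are strictly feasible at $\gamma=0$. For (2), this follows from $\|w_1\|^2=-2\int xw_1w_1'\le2\|w_1\|\,\|xw_1'\|$.

## 3 Outer SDP relaxations

For $N\ge K$, let $\Pi_Nw$ be the polynomial that has the same value $y(-1)$ as $w$ and has top derivatives $P_Nv$. If $g$ is orthogonal to polynomials of degree $N$, then $\int_{-1}^xg$ vanishes at $x=1$ and is orthogonal to polynomials of degree $N-1$. It follows that

$$\Pi_N\text{ preserves }y(\pm1)\text{ and }P_{N-K}z,\qquad\|w-\Pi_Nw\|_k\le C\|v-P_Nv\|.\tag{4}$$

In particular, $\mathcal H_N:=\Pi_N\mathcal H$ lies in $\mathcal H$ and has dimension at most $n+q(N+1)$. Following [1], define

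$$T_N^{\rm out}=\{\gamma:\mathcal F_\gamma\ge0\text{ on }\mathcal H_N\},\qquad p_N^{\rm out}=\inf\{c^T\gamma:\gamma\in T_N^{\rm out}\}.$$

This is an SDP.

**Proposition 1.** *Suppose $T^\star$ is nonempty and bounded. Then $p_N^{\rm out}\uparrow p^\star$. For large $N$ the outer SDP has minimizers, and their distance from $T^\star$ tends to zero.*

*Proof.* The sets $T_N^{\rm out}$ are closed, convex and decreasing. By (4), their intersection is $T$. For $\delta>0$, the compact set $\{\gamma:\operatorname{dist}(\gamma,T^\star)=\delta,\ c^T\gamma\le p^\star\}$ misses $T$, so it misses $T_N^{\rm out}$ for large $N$. The closed convex set $\{\gamma\in T_N^{\rm out}:c^T\gamma\le p^\star\}$ contains $T^\star$, and therefore lies within distance $\delta$ of it. ∎

**Remark 3.** This is essentially Theorem 1 of [1]. That theorem assumes only attainment, but its proof adds a bound on $\gamma$, and some such bound is needed. For $\int(\gamma_1w'^2-\gamma_2w^2)\ge0$ with Dirichlet BCs and cost $\frac{\pi^2}4\gamma_1-\gamma_2$, the value $p^\star=0$ is attained, yet $p_N^{\rm out}=-\infty$ for all $N$.

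## 4 Inner SDP relaxations

### 4.1 Polynomial certificates

For a symmetric $n\times n$ matrix function $X$, define

$$\mathcal LX=\begin{bmatrix}X'+A^TX+XA&XB\\B^TX&0\end{bmatrix},\qquad\text{so that}\qquad z^T(\mathcal LX)z=(y^TXy)'.$$

**Theorem 1.** *Let the BCs be separated and let $\gamma$ be strictly feasible. Then there is a real symmetric polynomial matrix $X$ such that*

$$F+\mathcal LX\succeq0\text{ on }[-1,1],\qquad X(-1)\succeq0\text{ on }\mathbb B_-,\qquad X(1)\preceq0\text{ on }\mathbb B_+.\tag{5}$$

*Proof.* See Appendices B.1 and B.2. ∎

Conversely, integrating (5) shows that $\gamma\in T$. The first condition in (5) is an SOS condition, by the matrix Markov–Lukács theorem [12]. This states that a symmetric polynomial matrix of degree at most $2e+1$ that is positive semidefinite on $[-1,1]$ equals $(1+x)\Sigma_++(1-x)\Sigma_-$, with SOS matrices $\Sigma_\pm$ of degree at most $2e$.

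**Remark 4.** Let $L$ be a formally self-adjoint matrix differential operator with real polynomial coefficients, and suppose $\int w^TLw\ge\varepsilon\|w\|^2$ on $C_c^\infty(-1,1)$. Theorem 1 shows that $L$ is a finite sum of terms $D^*(1\pm x)D$, where each $D$ is a differential operator with polynomial coefficients. No denominators are needed.

### 4.2 A lower bound for $\mathcal F_\gamma$

Certificates of the form (5) can converge slowly (§6.4), so we combine them with series expansions. Fix $N,r\ge0$, put $e=\lfloor\max(d_F,r,2)/2\rfloor$, and let $\zeta=(z,xz,\dots,x^ez)$. We introduce a symmetric polynomial matrix $X$ of degree at most $r$, scalars $\sigma,\theta$, and constant symmetric matrices $G_\pm$. They must satisfy, identically in $(x,z)$,

$$z^T(F+\mathcal LX)z+\sigma|y|^2-\theta(1-x^2)|Ay+Bv|^2=\sum_\pm(1\pm x)\,\zeta^TG_\pm\zeta,\tag{6}$$

together with

$$G_\pm\succeq0,\qquad\theta\ge0,\qquad\theta(N+1)(N+2)\ge\sigma.\tag{7}$$

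Let $\hat y_i$ be the coefficients of $y$ in the orthonormal Legendre basis. Let $\hat\zeta_i^\pm$ be the coefficients of $\zeta$ in the orthonormal polynomials for the weight $1\pm x$. Legendre's equation gives $\int(1-x^2)|y'|^2=\sum_ii(i+1)|\hat y_i|^2$. Integrating (6) therefore yields

$$\mathcal F_\gamma(w)=-\big[y^TXy\big]_{-1}^1+\sum_{i\ge0}t_i,\qquad t_i=\big(\theta i(i+1)-\sigma\big)|\hat y_i|^2+\sum_\pm(\hat\zeta_i^\pm)^TG_\pm\hat\zeta_i^\pm.$$

Define the partial sum

$$\mathcal G_N(w)=-\big[y^TXy\big]_{-1}^1+\sum_{i\le N}t_i.$$

By (7), $t_i\ge0$ for $i>N$. Hence

$$\mathcal G_N\le\mathcal G_{N+1}\le\cdots\uparrow\mathcal F_\gamma.\tag{8}$$

### 4.3 Formulating the SDP

The form $\mathcal G_N$ is linear in $(X,\sigma,\theta,G_\pm)$. It depends on $w$ only through $y(\pm1)$ and $P_{N+e+1}z$. By (4), the condition

$$\mathcal G_N\ge0\quad\text{on }\mathcal H\tag{9}$$

need only be imposed on $\mathcal H_{N+e+K+1}$. It is thus a linear matrix inequality of size at most $n+q(N+e+K+2)$. The number of variables does not depend on $N$.

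Let $T^{\rm in}_{N,r}$ be the set of $\gamma$ for which (6), (7) and (9) are solvable. Let $p^{\rm in}_{N,r}$ be the infimum of $c^T\gamma$ over this set.

**Theorem 2.** *The sets $T^{\rm in}_{N,r}$ are convex subsets of $T$ and increase with $N$ and $r$. Suppose the BCs are separated, as Remark 2 allows, and a strictly feasible point exists. Then, for every $N$, the union $\bigcup_rT^{\rm in}_{N,r}$ contains the relative interior of $T$, and*

$$p^{\rm in}_{N,r}\downarrow p^\star\qquad(r\to\infty).$$

*This holds even if $p^\star$ is not attained or equals $-\infty$.*

*Proof.* Convexity is clear. Inclusion in $T$ and monotonicity in $N$ follow from (8). Monotonicity in $r$ follows by padding $G_\pm$ with zeros.

If $\gamma$ is strictly feasible, take $X$ from Theorem 1, $\sigma=\theta=0$, and $G_\pm$ from the Markov–Lukács theorem. Every term of $\mathcal G_N$ is then nonnegative on $\mathcal H$, so $\gamma\in T^{\rm in}_{N,r}$ for $r\ge\deg X$.

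Finally, let $\gamma^0$ be strictly feasible. Then so is $(1-t)\gamma+t\gamma^0$ for all $\gamma\in T$ and $0<t\le1$. These points are dense in $T$ and include its relative interior. ∎

## 5 Convergence rates

For $\rho>1$, let $E_\rho\subset\mathbb C$ be the closed region bounded by the ellipse with foci $\pm1$ whose semi-axes sum to $\rho$.

**Theorem 3.** *Let the BCs be arbitrary. Suppose that a strictly feasible point exists, and that $T^\star$ is nonempty, bounded and consists of elliptic points. Let $\rho>1$ be such that $\det S(\cdot\,;\gamma)$ has no zero in $E_\rho$ for any $\gamma\in T^\star$. Then, for all large $N$,*

$$p_N^{\rm out}\le p^\star\le p^{\rm in}_{N,0}\le p_N^{\rm out}+C\rho^{-2N}.$$

*If $S$ does not depend on $x$, then $\rho^{-2N}$ can be replaced by $e^{-aN\log N}$ for some $a>0$.*

*Proof.* See Appendix B.3. ∎

## 6 Examples and sharpness

### 6.1 The examples of [1]

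Theorem 2 applies to both (2) and (3). For (3), Theorem 3 gives a geometric rate whenever all minimizers have $|\gamma_1|<2$. The shear flow problem in [1, §2.1] has constant $S\succ0$, so there the gap is $O(e^{-aN\log N})$.

### 6.2 Strict feasibility cannot be dropped

Impose only $w_1(-1)=0$, and let

$$\mathcal F_\gamma=\int(w_1'^2+w_1^2)-\gamma w_1(1)^2+\gamma\int(w_2'^2+w_2^2)-w_2(1)^2.$$

This has the form (1), because $f(1)^2=\int\big(\frac{1+x}2f^2\big)'$. Given $w_i(1)=1$, the two integrals have minima $\coth2$ and $\tanh2$, attained by multiples of $\sinh(x+1)$ and $\cosh(x+1)$. Hence $T=\{\coth2\}$, and this point is elliptic.

The number $\coth2$ is transcendental. By the Tarski–Seidenberg theorem, a nonempty projection of the feasible set of an SDP with algebraic data contains an algebraic point. So every inner SDP relaxation of this problem with algebraic data is infeasible, however it is constructed.

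### 6.3 The rate in Theorem 3 is sharp

Let $b>1$, and maximize $\gamma$ subject to $\int[(b-x)w'^2-2\gamma ww']\ge0$ with $w(-1)=0$. Put $\gamma^\star=1/\int(b-x)^{-1}dx$. If $w(1)=1$, then

$$\int(b-x)w'^2=\gamma^\star+\int(b-x)\Big(w'-\frac{\gamma^\star}{b-x}\Big)^2.$$

So $\gamma^\star$ is optimal, and $p^\star-p_N^{\rm out}\ge(b-1)\|(I-P_N)\gamma^\star(b-x)^{-1}\|^2$. By Bernstein's theorem [15, Ch. 8], the $N$th root of the right side has upper limit $\rho_b^{-2}$, where $\rho_b=b+\sqrt{b^2-1}$. The bound of Theorem 3 thus holds for every $\rho<\rho_b$ and for no $\rho>\rho_b$.

### 6.4 Polynomial certificates alone are slower

For $\int(w'^2-\gamma w^2)\ge0$ with Dirichlet BCs and $\gamma>0$, condition (5) reads $X'\ge X^2+\gamma$. If $\deg X\le r$, Markov's inequality gives $\|X\|_\infty^2\le\|X'\|_\infty\le r^2\|X\|_\infty$, so $\|X\|_\infty\le r^2$. Integrating $X'/(X^2+\gamma)\ge1$ then gives $\sqrt\gamma\le\arctan(r^2/\sqrt\gamma)$. The error $\pi^2/4-\gamma$ is therefore at least a constant times $r^{-2}$, whereas the relaxation of §4.3 has error $O(e^{-aN\log N})$.

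## 7 Conclusion

Every strictly feasible problem of the form (1) is the limit of nested inner SDP relaxations. Under the hypotheses of Theorem 3, its optimal value can be enclosed to accuracy $\varepsilon$ by SDPs of size $O(\log(1/\varepsilon))$. We have not bounded the degree of $X$ in Theorem 1, so we obtain no rate when a minimizer is not elliptic. That question and the case of higher-dimensional domains are not settled here.

## Appendix A. Formal solutions of linear differential equations

Let $\mathbb K=\mathbb C((\tau))$. Let $\mathcal U$ be the ring generated over $\mathbb K$ by $\log\tau$, the powers $\tau^\nu$ with $\nu\in\mathbb C$, and the exponentials $e^\varphi$. Here $\varphi$ is a polynomial without constant term in some root $\tau^{-1/b}$. This ring is an integral domain with constants $\mathbb C$. The *formal monodromy* $M$ is the automorphism induced by $\log\tau\mapsto\log\tau+2\pi i$.

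We say that $e^\varphi\tau^\nu(\log\tau)^m$ has *type* $\chi=(\varphi,\operatorname{Im}\nu)$. Types grade $\mathcal U$, and differentiation respects the grading.

Consider a linear system $\nabla s:=s'-\mathsf Hs=0$, with $\mathsf H$ meromorphic at $\tau=0$. We use three classical facts; see [13, Ch. 3] for the first two and [14, Thm. 19.1] for the third.

- **(F1)** The system has an invertible fundamental matrix over $\mathcal U$. Its solution space splits by type as $\mathbb V=\bigoplus_\chi\mathbb V_\chi$.
- **(F2)** Passing to solutions is a dimension-preserving bijection from $\nabla$-stable $\mathbb K$-subspaces to graded $M$-invariant subspaces of $\mathbb V$. The same holds with $\mathbb C((\tau^{1/b}))$ and $M^b$.
- **(F3)** On each ray from $0$ there is a linear isomorphism $\iota$ from $\mathbb V$ to the true solutions with the following property. If $s$ has exponential factor $e^\varphi$, then $e^{-\varphi}\iota s$ has the asymptotic expansion $e^{-\varphi}s$, which may be differentiated termwise.

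## Appendix B. Proofs

### B.1 Proof of Theorem 1

We suppress $\gamma$ and write $F$ also for the integrand $z^TFz$.

**Step 1: removing the BCs.** For $w\in H^k$, let $c_\pm$ be the orthogonal projection of $y(\pm1)$ onto $\mathbb B_\pm^\perp$. Choose smooth functions $\phi_\pm$, linear in $c_\pm$, that have boundary data $c_\pm$ at $\pm1$ and vanish near $\mp1$. Then $w_0=w-\phi_--\phi_+\in\mathcal H$. Moving all derivatives onto $\phi_\pm$ gives

$$\mathcal F(w_0,\phi_\pm)=\ell_\pm\big(y(\pm1),c_\pm\big)+O\big(|c_\pm|\,\|w_0\|\big)$$

with $\ell_\pm$ bilinear. By Young's inequality,

$$\mathcal F(w)-2\ell_--2\ell_++C|c_-|^2+C|c_+|^2\ge\tfrac\varepsilon4\|w\|^2.$$

After renaming $\varepsilon$, we have quadratic forms $\beta_\pm$ that vanish on $\mathbb B_\pm$ and satisfy

$$\mathcal E:=\beta_-(y(-1))+\int_{-1}^1F\,dx+\beta_+(y(1))\ge\varepsilon\|w\|^2\tag{10}$$

with no BCs. It suffices to find a polynomial $X$ with

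$$F+\mathcal LX\succeq0,\qquad X(-1)\succeq-\beta_-,\qquad X(1)\preceq\beta_+.\tag{11}$$

We prove that (10) implies (11) for every system $y'=Ay+Bv$, $w=C_1y+C_2v$ with real polynomial matrices and the two properties below. Trajectories are pairs $(y,v)\in H^1\times L^2$.

- **(a)** Any two states are joined by a trajectory on $[-1,1]$.
- **(b)** Along smooth trajectories, $(y,v)$ is obtained from $w$ by a fixed differential operator with polynomial coefficients.

The original system has both properties. By (a), no nonzero solution of $p'=-A^Tp$ has $B^Tp\equiv0$, since $p^Ty$ would be conserved. Property (b) is an identity between polynomial coefficients, so it also holds for holomorphic trajectories.

**Step 2: reduction to $\det S\not\equiv0$.** Testing (10) with $y(-1)=0$ and $v$ concentrated near a point gives $S\succeq\varepsilon C_2^TC_2$ on $[-1,1]$.

Suppose $\det S\equiv0$. Then $S$ has a polynomial null vector with coprime entries. After a unimodular polynomial change of $v$, this is the last unit vector $e_q$. Thus $Se_q=0$ and $C_2e_q=0$.

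The column $Be_q$ has no complex zero. Indeed, if it vanished at $x_0$, the control $v=e_q/(x-x_0)$ would give holomorphic $y$ and $w$ near $x_0$. Then (b) would make $v$ holomorphic, a contradiction. In particular $n\ge1$, and a unimodular change of $y$ makes $Be_q$ the last unit vector.

Write $y=(\tilde y,\eta)$ and $v=(\tilde v,v_q)$, and take $\eta'$ as a control in place of $v_q$. This control does not occur in $\tilde y'$ or in $w$. It occurs in $F$ only through a term $\eta'(g^T\tilde y+2g_0\eta)$ with polynomial $g,g_0$. Hence

$$F=\tilde F(x,\tilde y,\eta,\tilde v)+\big(\eta\,g^T\tilde y+g_0\eta^2\big)'.$$

Absorb the total derivative into $X$ and $\beta_\pm$, and regard $(\tilde v,\eta)$ as the control of a system with state $\tilde y$. This system inherits (a) and (b).

Functions $\eta\in H^1$ with prescribed end values are dense in $L^2$. So (10) holds for the smaller system with $\tilde\beta_\pm(\tilde y)=\inf_\eta\beta_\pm(\tilde y,\eta)$, and it forces these infima to be finite. A solution of (11) for the smaller system, viewed as a form independent of $\eta$, solves (11) for the larger one.

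By induction on $n$, we may assume $\det S\not\equiv0$. If $n=0$, then (11) says only that $S\succeq0$, so let $n\ge1$. Put

$$d(x)=(1-x^2)\det S(x).$$

On $[-1,1]$ we have $d\ge0$ and $S\succeq C^{-1}dI$.

**Step 3: a bounded storage function.** Define

$$\xi^TX_0(x)\xi=-\inf\Big\{\beta_-(y(-1))+\int_{-1}^xF:\ y(x)=\xi\Big\}.$$

Taking $v=0$ on $[-1,x]$ bounds the infimum above by $C|\xi|^2$. Continuing any trajectory by $v=0$ on $[x,1]$ and using $\mathcal E\ge0$ bounds it below by $-C|\xi|^2$. A finite partial infimum of a quadratic form is quadratic, so $X_0$ is a bounded symmetric matrix function. The definition gives

$$X_0(-1)=-\beta_-,\qquad X_0(1)\preceq\beta_+,\qquad\int_{x_1}^{x_2}F+\big[y^TX_0y\big]_{x_1}^{x_2}\ge0\tag{12}$$

for all trajectories and all $x_1\le x_2$. This construction used only $\mathcal E\ge0$.

**Step 4: a weighted margin.** We claim that $d(x_0)^m|y(x_0)|^2\le C\mathcal E$ for some integer $m\ge1$ and all $x_0\in[-1,1]$. By density it suffices to treat smooth trajectories.

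Let $d_0=d(x_0)>0$ and $J=[x_0,x_0+\delta d_0]$. For a small fixed $\delta$, we have $J\subset[-1,1]$ and $d\ge d_0/2$ on $J$. Put $Y=\sup_J|y|$. By (12), $\int_JF\le\mathcal E+CY^2$. On $J$ we also have $F\ge C^{-1}d_0|v|^2-C|y|^2/d_0$. Hence

$$d_0\int_J|v|^2\le C(\mathcal E+Y^2),$$

with $C$ independent of $\delta$. The oscillation of $y$ on $J$ is therefore at most $C\sqrt\delta\,(Y+\sqrt{\mathcal E})$. Fix $\delta$ so that $C\sqrt\delta\le\frac12$.

By (b) and integration by parts, the average of $y$ against a bump function scaled to $J$ is at most $Cd_0^{-m'}\|w\|$ for some integer $m'\ge1$. With (10) this gives $Y\le Cd_0^{-m'}\sqrt{\mathcal E}$, which proves the claim.

Consequently, for some $\kappa>0$, we still have $\mathcal E\ge0$ when $F$ is replaced by $F-2\kappa d^m|y|^2$. From now on, $X_0$ denotes the function of Step 3 for this integrand.

**Step 5: a smooth solution.** For Hermitian $X$, at points where $d>0$, put

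$$\mathcal R(X)=X'+A^TX+XA+Q-\kappa d^mI-(R+B^TX)^*S^{-1}(R+B^TX).$$

For a scalar function $0\le\psi\le1$, convexity of the last product gives

$$\mathcal R\big((1-\psi)X+\psi\tilde X\big)\succeq(1-\psi)\mathcal R(X)+\psi\mathcal R(\tilde X)+\psi'(\tilde X-X).\tag{13}$$

If $\mathcal R(X)=0$, then

$$X'+A^TX+XA\succeq-CI.\tag{14}$$

In that case (12), which extends to complex trajectories, also shows that $y^*(X_0-X)y$ increases strictly along nonzero trajectories with $v=-S^{-1}(R+B^TX)y$. Together with (14), this gives a comparison principle:

**(C)** A solution of $\mathcal R(X)=0$ with $X\preceq X_0$ at one point extends to the right as far as the next zero of $d$, and satisfies $X\prec X_0$ on the way. The same holds to the left with the inequalities reversed.

The following lemma is proved in B.2.

**Lemma 1.** *Let $a\in[-1,1]$ be a zero of $d$. Let $I_a$ be the largest subinterval of $[-1,1]$ that contains $a$ and no other zero. For each $h>0$ there is a Hermitian $X_a\in C^\infty(I_a)$ such that*

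$$\mathcal R(X_a)\succeq0\ \ (x\ne a),\qquad X_a\preceq X_0\ \ (x\ge a+h),\qquad X_a\succeq X_0\ \ (x\le a-h).$$

*Moreover, $X_{-1}(-1)\succeq X_0(-1)$ and $X_1(1)\preceq X_0(1)$.*

Take $h$ small. Between consecutive zeros $a<a'$, set $X=(1-\psi)X_a+\psi X_{a'}$, where $\psi$ is smooth and rises monotonically from $0$ to $1$ within $[a+h,a'-h]$. On that interval $X_a\preceq X_0\preceq X_{a'}$, so (13) gives $\mathcal R(X)\succeq0$. We obtain $X\in C^\infty[-1,1]$ with $\mathcal R(X)\succeq0$ wherever $d>0$, satisfying the end conditions in (11). By (13), we may replace $X$ with its real part.

**Step 6: polynomial approximation.** Hermite interpolation at the zeros of $d$ in $[-1,1]$ gives $X=X_1+d^{m+1}\Xi$, with $X_1$ polynomial and $\Xi$ smooth, both symmetric. Replace $\Xi$ by a symmetric polynomial within distance $\delta$ in $C^1$. This leaves $X(\pm1)$ unchanged. Since $S^{-1}=O(1/d)$, it changes $\mathcal R(X)$ by $O(\delta d^m)$.

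For small $\delta$, the resulting polynomial satisfies $\mathcal R(X)+\kappa d^mI\succeq0$. The left side is the Schur complement of $S$ in $F+\mathcal LX$. So $F+\mathcal LX\succeq0$ where $d>0$, and by continuity on all of $[-1,1]$. ∎

### B.2 Proof of Lemma 1

The plan is to find one formal power series solution of $\mathcal R(X)=0$ at $a$, and to realize it on each side by a true solution lying on the correct side of $X_0$.

Translate $a$ to $0$. The reflection $(x,X)\mapsto(-x,-X)$ exchanges left and right, so we may assume that $a$ is an interior point or the left endpoint. Put $x=\tau$ in the first case and $x=\tau^2$ in the second. Each ray $\arg\tau=j\pi$, $j\in\mathbb Z$, then corresponds to one side of $a$ within the domain.

We describe analytic arguments on a ray where $x>0$. On a ray where $x<0$ they apply after reflection, which does not alter the formal subspaces defined below. By (C), we may shrink $h$ as needed. Primes denote $d/dx$.

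**Step 1: a Hamiltonian system.** Let $X_*=X_0(0)-\lambda xI$ with $\lambda$ large. By (12) with $v=0$, we have $X_*\preceq X_0$ for small $x>0$. Also $\Theta:=-\mathcal R(X_*)\succeq I$ for small $x\ne0$ in the domain. The Cholesky pivots of $\Theta$ are positive for both signs of $\tau$. Hence $\Theta=D^TD$, with $D$ invertible, meromorphic at $\tau=0$, and real for real $\tau$. The matrix $S^{-1}$ factors in the same way.

Put $W=BS^{-1}B^T\succeq0$ and $E=A-BS^{-1}(R+B^TX_*)$. The equation $\mathcal R(X_*+Y)=0$ becomes

$$Y'+E^TY+YE=\Theta+YWY.\tag{15}$$

Consider the linear system for $s=(y,p)$ given by

$$y'=Ey-Wp,\qquad p'=\Theta y-E^Tp.\tag{16}$$

It conserves the nondegenerate skew-Hermitian form $\Omega(s,t)=p_s^*y_t-y_s^*p_t$. Hermitian solutions of (15) correspond to Lagrangian ($n$-dimensional isotropic) spaces of solutions of the form $p=Yy$.

Let $\mathbb V$ be the formal solution space of (16). Complex conjugation along ray $j$ acts on $\mathcal U$ as $c_j=M^{-j}c_0=c_0M^j$. Using $c_j$ in the definition of $\Omega$ gives a form $\Omega_j$ on $\mathbb V$. Since $M$ fixes constants,

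$$\Omega_j(s,t)=\Omega_0(M^js,t)=\Omega_0(s,M^jt).\tag{17}$$

The form $\Omega_j$ pairs the type $(\varphi,\omega)$ only with $(-c_j\varphi,\omega)$.

On ray $j$, call a type *small*, *neutral* or *large* according as $\operatorname{Re}\varphi$ tends to $-\infty$, vanishes identically, or tends to $+\infty$. Neutral means $c_j\varphi=-\varphi$. Write $\mathbb V=\mathbb V^-\oplus\mathbb V^0\oplus\mathbb V^+$ accordingly. Then $(\mathbb V^\pm)^\perp=\mathbb V^\pm\oplus\mathbb V^0$.

We may choose $\iota$ in (F3) so that it carries $\Omega_j$ to $\Omega$. Indeed, letting $x\to0$ shows that $\Omega(\iota s,\iota t)=\Omega_j(s,t)$ for homogeneous $s,t$ unless $\operatorname{Re}(\varphi_s+\varphi_t)\to+\infty$. Thus $\Omega(\iota s,\iota t)=\Omega_j(s,(I+\mathsf n)t)$, where $\mathsf n$ is self-adjoint and maps each type into exponentially smaller ones. So $\mathsf n$ is nilpotent, and $\iota(I+\mathsf n)^{-1/2}$ has both required properties. On a given ray, we identify formal and true solutions by this map.

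**Step 2: transversality.** *An isotropic $\nabla$-stable subspace over $\mathbb C((\tau^{1/b}))$ contains no nonzero vector of the form $(y,0)$ or $(0,p)$.*

Pairing $(y,0)$ with $\nabla(y,0)$ gives $(Dy)^*Dy=0$. Inspecting leading coefficients gives $y=0$.

Pairing $(0,p)$ with $\nabla(0,p)$ similarly gives $B^Tp=0$, and hence $\nabla(0,p)=(0,p'+A^Tp)$. So the vectors $(0,p)$ in the subspace form a $\nabla$-stable subspace. If it were nonzero, (F2) would give a nonzero formal solution of $p'=-A^Tp$ with $B^Tp=0$. This equation is nonsingular, so the solution would converge, contradicting (a).

By (F2), a graded $M$-invariant Lagrangian subspace of $\mathbb V$ is therefore a graph over both $y$ and $p$, given by a Hermitian matrix over $\mathbb K$. On each ray, the corresponding true solutions form a graph near $0$. Its matrix has the formal one as a termwise differentiable asymptotic expansion. To see this, take a homogeneous basis, cancel the exponential factors, and note that the determinant to be inverted has a nonzero expansion.

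**Step 3: a limiting solution on each ray.** Let $Y^\delta$ solve (15) with $Y^\delta(\delta)=0$. By (15) and (C), we have $0\preceq Y^\delta\preceq X_0-X_*$ on $[\delta,h]$. Solutions of (15) remain ordered, so $Y^\delta$ increases as $\delta\downarrow0$. The limit $Y_+$ solves (15) on $(0,h]$. By (C),

$$0\preceq Y_+\prec X_0-X_*.\tag{18}$$

Its Lagrangian space is $\mathbb L_+=\lim_{\delta\to0}\{s:p_s(\delta)=0\}$.

*We claim that $\mathbb L_+$ is graded and contains $\mathbb V^-$.* Choose a homogeneous basis of $\mathbb V$, and form the $n\times2n$ matrix of its $p$-components at $x=\delta$. The kernel of this matrix converges to $\mathbb L_+$. So its maximal minors $m_I(\delta)$ converge projectively to the Plücker coordinates $m_I$ of the annihilator of $\mathbb L_+$.

Let $(\varphi_I,\omega_I)$ be the sum of the types of the columns in $I$. Then

$$m_I(\delta)=e^{\varphi_I}\tau^{i\omega_I}\mu_I(\delta).$$

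Here $\mu_I$ is either flat or asymptotic to a nonzero constant times $\delta^\alpha|\log\delta|^{\alpha'}$, with $\alpha,\alpha'$ real.

Call $I$ *dominant* if it contains every large column and no small one. These sets maximize $\operatorname{Re}\varphi_I$, and $e^{\varphi_I}$ is exponentially smaller for every other set. By Step 2 applied to $\mathbb V^+$, the large columns are formally independent. Taking orthogonal complements in that statement shows that the large and neutral columns together have formal rank $n$. Hence some dominant $I$ has $\mu_I$ not flat.

It follows that $m_I\ne0$ only if $I$ is dominant and $\mu_I$ is not flat. In particular, $\mathbb V^-\subset\mathbb L_+$. If $m_I$ and $m_{I'}$ are both nonzero, then $m_I(\delta)/m_{I'}(\delta)$ has a finite nonzero limit. This forces $(\varphi_I,\omega_I)=(\varphi_{I'},\omega_{I'})$, since otherwise the argument of the ratio would be unbounded.

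Therefore $\mathbb L_+$ is invariant under multiplying each $\mathbb V_\chi$ by $f(\chi)$, for any homomorphism $f$ from the group generated by the types to $\mathbb C^\times$. Such homomorphisms separate types, so $\mathbb L_+$ is graded. This proves the claim.

Two consequences follow. First, $\mathbb L_+\subset\mathbb V^-\oplus\mathbb V^0$. Second, for neutral $\chi$, the space $\mathbb L_+\cap\mathbb V_\chi$ is its own orthogonal complement in $\mathbb V_\chi$. Thus, for every $j$,

$$i\Omega_j\text{ has signature zero on }\mathbb V_\chi\text{ whenever }\chi\text{ is neutral on ray }j.\tag{19}$$

**Step 4: an invariant Lagrangian space exists.** Let $\mathbb L$ be maximal among graded, $M$-invariant, $\Omega_0$-isotropic subspaces. By (17), it is isotropic for every $\Omega_j$, with the same orthogonal complement. The grading, $M$, the forms and (19) all pass to $\mathbb V'=\mathbb L^\perp/\mathbb L$.

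Suppose $\mathbb V'_\chi\ne0$ for some $\chi=(\varphi,\omega)$. By maximality, the $M$-invariant span of $\mathbb V'_\chi$ is not isotropic. By (17), $\chi$ is then neutral on some ray $j$. Let $l$ be the length of the $M$-orbit of $\varphi$. The rays on which $\chi$ is neutral are those with index in $j+l\mathbb Z$.

The operator $M^l$ on $\mathbb V'_\chi$ is self-adjoint for $i\Omega_j$. It has no isotropic eigenvector, because by (17) such a vector would generate a graded invariant isotropic subspace. Nonreal eigenvalues and nontrivial Jordan blocks both produce isotropic eigenvectors. So $M^l$ is diagonalizable with real eigenvalues, and its eigenspaces are orthogonal and definite.

All these eigenvalues have modulus $e^{-2\pi l\omega}$. Hence there are at most two, and if there are two they have opposite signs. One of the forms $i\Omega_j$ and $i\Omega_{j+l}=i\Omega_j(M^l\cdot,\cdot)$ is therefore definite on $\mathbb V'_\chi$. This contradicts (19).

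So $\mathbb L$ is Lagrangian. By Step 2, it is a graph $y=Z p$ with $Z$ Hermitian over $\mathbb K$.

**Step 5: correcting the Lagrangian space.** For a solution $s$, put $u_s=y_s-Zp_s$. From (16) we get $Z'=EZ+ZE^T-W-Z\Theta Z$, and then

$$u_s'=(E-Z\Theta)u_s,\qquad p_s'=\Theta u_s-(E-Z\Theta)^*p_s.$$

Both formally and on each ray, it follows that

$$(p_s^*u_t)'=(Du_s)^*Du_t,\qquad p_s^*u_t-u_s^*p_t=\Omega(s,t).\tag{20}$$

Let $\mathbb J$ be spanned by the homogeneous $s$ such that every power $\tau^\nu$ in $Du_s$ is square integrable at $0$ with respect to $dx$. The exponential factor is disregarded in this definition. The space $\mathbb J$ is graded and $M$-invariant, and it contains $\mathbb L$.

Let $s,t\in\mathbb J$. By (20), the part of $c_j(p_s)^Tu_t$ with no exponential factor is a constant $g_j(s,t)$ plus terms with $\operatorname{Re}\nu>0$. Applying $M$ does not change this constant, so the forms $g_j$ obey (17). They also pair types as $\Omega_j$ does. Therefore

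$$\hat{\mathbb L}=\{s\in\mathbb J:\ g_j(s,t)=0\ \ \forall t\in\mathbb J\}$$

is graded, $M$-invariant and independent of $j$.

The second identity in (20) shows that $\hat{\mathbb L}$ is isotropic. The right kernel of $g_j$ contains $\mathbb L$, so its left kernel $\hat{\mathbb L}$ has dimension at least $n$. Thus $\hat{\mathbb L}$ is Lagrangian. By Step 2, it is a graph $p=\hat Yy$ with $\hat Y$ Hermitian over $\mathbb K$.

*We claim that, on every ray,*

$$\mathbb L_+\subset\hat{\mathbb L}+\mathbb V^-.\tag{21}$$

By Step 3, it suffices to consider $s\in\mathbb L_+\cap\mathbb V_\chi$ with $\chi$ neutral. Write $s=\lim s_\delta$ with $p_{s_\delta}(\delta)=0$. For any solution $t$, (20) gives

$$(p_{s_\delta}^*u_t)(h)=\int_\delta^h(Du_{s_\delta})^*Du_t\,dx.$$

Taking $t=s_\delta$ shows that $1_{[\delta,h]}Du_{s_\delta}$ is bounded in $L^2(0,h)$. It converges locally uniformly to $Du_s$, and hence weakly. So $Du_s\in L^2$, which for a neutral type means $s\in\mathbb J$.

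Now take $t\in\mathbb J\cap\mathbb V_\chi$, so that $Du_t\in L^2$. Passing to the limit gives $(p_s^*u_t)(h)=\int_0^h(Du_s)^*Du_t\,dx$. By (20), $p_s^*u_t\to0$ as $x\to0$, that is, $g_j(s,t)=0$. All other types pair trivially with $s$. Hence $s\in\hat{\mathbb L}$, which proves (21).

**Step 6: a flat correction.** On a given ray, let $\hat Y$ also denote the true solution of (15) associated with $\hat{\mathbb L}$. Let $U$ be the invertible matrix of $y$-components of a basis of $\mathbb L_+$, and put

$$P=(\hat Y-Y_+)U,\qquad\Gamma=U^*P=U^*(\hat Y-Y_+)U.$$

The columns of $P$ are values of $\hat Yy-p$, which vanishes on $\hat{\mathbb L}$ and is flat on $\mathbb V^-$. By (21), $P$ is flat. Since $\mathbb L_+\subset\mathbb V^-\oplus\mathbb V^0$, the matrix $U$ and its derivatives grow at most like powers of $1/x$. So $\Gamma$ is flat too.

We have $U'=(E-WY_+)U$. Consequently, a Hermitian matrix $Y_++U^{-*}\Gamma U^{-1}$ solves (15) exactly when

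$$\Gamma'=\Gamma\,U^{-1}WU^{-*}\,\Gamma.\tag{22}$$

Our $\Gamma$ satisfies (22), so it is nondecreasing. It vanishes at $0$, so $\Gamma\succeq0$. For $\mu>0$, the matrix $\Gamma_\mu=\mu\Gamma(\mu I+\Gamma)^{-1}$ also satisfies (22), and $0\preceq\Gamma_\mu\preceq\mu I$. Hence

$$Y_\mu:=Y_++U^{-*}\Gamma_\mu U^{-1}=\hat Y-P(\mu I+\Gamma)^{-1}P^*$$

is a positive semidefinite solution of (15) with the same expansion as $\hat Y$.

As $\mu\to0$, $Y_\mu(h)\to Y_+(h)$. By (18), for small $\mu$ the solution $X^{(j)}:=X_*+Y_\mu$ satisfies $X^{(j)}(h)\preceq X_0(h)$. By (C), it extends as far as the next zero of $d$ and stays below $X_0$. Near $0$, it is bounded below by $X_*$, and bounded above by integrating (14) from $x$ to $h$. Its expansion $X_*+\hat Y$ therefore has no pole, and is a power series in $\tau$ that does not depend on $j$.

If $a$ is an interior point, take $X_a=X^{(0)}$ on the right and $X_a=X^{(1)}$ on the left. The two pieces have the same Taylor series, so $X_a$ is smooth.

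If $a=-1$, take $X_a=\frac12(X^{(0)}+X^{(1)})$. The odd powers of $\tau$ cancel, so $X_a$ is smooth in $x$. By (13), $\mathcal R(X_a)\succeq0$. Finally, $X_a\succeq X_*$ near the endpoint, which gives the end condition. ∎

### B.3 Proof of Theorem 3

Fix $\gamma^\star\in T^\star$ and a strictly feasible point $\gamma^0$. Moving $\gamma^0$ along the segment towards $\gamma^\star$, we may assume that it is elliptic. Let $T'$ be a compact neighbourhood of $T^\star$ on which the hypotheses on $S$ still hold. Put $\epsilon_N=\rho^{-N}$.

**Step 1: approximating eigenfunctions.** For $\gamma\in T'$, let $\lambda(\gamma)$ be the minimum of $\mathcal F_\gamma(w)/\|w\|^2$ over $\mathcal H\setminus\{0\}$. By ellipticity and the compact embedding $H^1\subset L^2$, the minimum is attained and is bounded on $T'$. Any minimizer $\phi$ satisfies

$$y'=Ay+Bv,\qquad p'=-A^Tp-Q_\lambda y-R^Tv,\qquad Sv+Ry+B^Tp=0$$

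for some multiplier $p$, where $y^TQ_\lambda y=y^TQy-\lambda|w|^2$.

Eliminating $v$ gives a linear system for $(y,p)$. Its coefficients are holomorphic near $E_\rho$ and continuous in $(\gamma,\lambda)$. A solution with $w=0$ has $y=v=0$, and then $p=0$ by property (a) in B.1. Compactness of the parameter set therefore gives $\sup_{E_\rho}|v|\le C\|\phi\|$.

Bernstein's theorem [15, Ch. 8] bounds the error of best polynomial approximation of degree $N$ on $[-1,1]$ by $2\rho^{-N}(\rho-1)^{-1}\sup_{E_\rho}|v|$. With (4), this gives

$$\|\phi-\Pi_N\phi\|_k\le C\epsilon_N\|\phi\|,\tag{23}$$

uniformly on $T'$.

If $S$ does not depend on $x$, the system has polynomial coefficients. Then $|v(x)|\le Ce^{C|x|^m}\|\phi\|$ on $\mathbb C$ for some $m\ge1$. Taking $\rho=N^{1/m}$ gives (23) with $\epsilon_N=e^{-aN\log N}$. Fixed shifts of $N$ below are absorbed by decreasing $a$.

**Step 2: the outer bound.** By Proposition 1, for large $N$ the outer SDP has a minimizer $\gamma_N\in T'$. Let $\phi$ be a corresponding eigenfunction with $\|\phi\|=1$, and let $\lambda=\lambda(\gamma_N)$. Then

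$$0\le\mathcal F_{\gamma_N}(\Pi_N\phi)=\lambda\|\Pi_N\phi\|^2+\mathcal F_{\gamma_N}(\phi-\Pi_N\phi)-\lambda\|\phi-\Pi_N\phi\|^2.$$

By (23), $\lambda\ge-C\epsilon_N^2$. Hence $(1-t)\gamma_N+t\gamma^0\in T$ for some $t=O(\epsilon_N^2)$, and so $p^\star\le p_N^{\rm out}+C\epsilon_N^2$.

**Step 3: coercivity of $\mathcal G_N$.** Let $\gamma\in\{\gamma^\star,\gamma^0\}$ and $X=0$. By ellipticity, we can choose $\theta>0$ small and $\sigma>0$ large so that the left side of (6) is at least $2\kappa|z|^2$ on $[-1,1]$, with $\kappa>0$.

Apply the Markov–Lukács theorem to the difference, and add $\kappa|z|^2$ to each Gram form. This gives a solution of (6) with $\zeta^TG_\pm\zeta\ge\kappa|z|^2$ as forms in $\zeta$. Fix $L\ge K$ with $\theta(L+1)(L+2)\ge\sigma$, so that (7) holds for all $N\ge L$.

The variational characterization of orthogonal projection gives

$$\sum_{i\le N}|\hat z_i^\pm|^2\ge\int(1\pm x)\big(2z^TP_Nz-|P_Nz|^2\big)\,dx.$$

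Adding these two inequalities, we obtain

$$\mathcal G_N(w)\ge2\kappa\|P_Nz\|^2-\sigma\|P_Ly\|^2\qquad(N\ge L).\tag{24}$$

By (4) and Poincaré's inequality, we also have

$$\|\Pi_Nw\|_k\le C\|P_Nz\|.\tag{25}$$

Let $\mathcal N$ be the kernel of the nonnegative form $\mathcal F_\gamma$ on $\mathcal H$. By (8) and (24), the map $w\mapsto P_Ly$ is injective on $\mathcal N$. So there is a projection $\ell:\mathcal H\to\mathcal N$ that depends only on $P_Ly$. We claim that, for some $\kappa'>0$ and all large $N$,

$$\mathcal G_N(w)\ge\kappa'\|P_Nz\|^2\qquad(w\in\ker\ell).\tag{26}$$

Suppose not. By (24), $\mathcal G_N(w)\ge0$ whenever $P_Nz=0$. So, along a subsequence, there are $w_N\in\ker\ell$ with $\|P_Nz_N\|=1$ and $\limsup\mathcal G_N(w_N)\le0$. By (25), we may assume that $\Pi_Nw_N$ converges weakly to some $w\in\mathcal H$. By (4), $\ell(w)=0$.

For fixed $N'\ge L$, the form $\mathcal G_{N'}$ has finite rank. So (4) and (8) give

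$$\mathcal G_{N'}(w)=\lim_N\mathcal G_{N'}(w_N)\le\limsup_N\mathcal G_N(w_N)\le0.$$

Letting $N'\to\infty$ gives $\mathcal F_\gamma(w)\le0$. Thus $w\in\mathcal N\cap\ker\ell=\{0\}$. Then $P_Ly_N\to0$, and (24) gives $\liminf\mathcal G_N(w_N)\ge2\kappa$. This contradiction proves (26).

**Step 4: the inner bound.** At $\gamma^0$ we have $\mathcal N=\{0\}$, so (26) holds on all of $\mathcal H$.

At $\gamma^\star$, given $w\in\mathcal H$, set

$$\phi=\ell(w),\qquad\psi=\Pi_{N-e-2K-d_F}\,\phi,\qquad\tilde w=w-\psi.$$

For large $N$, (4) gives $\tilde w\in\ker\ell$. Also $\|\phi\|\le C\|P_Nz\|$. If $\phi\ne0$, it is an eigenfunction with $\lambda=0$, so (23) applies to it.

The polynomials $y$ and $\zeta$ associated with $\psi$ have degree at most $N$, so $\mathcal G_N(\psi,\cdot)=\mathcal F_{\gamma^\star}(\psi,\cdot)$. The polynomial $Fz$ associated with $\psi$ has degree at most $N-K$, so $\mathcal F_{\gamma^\star}(\psi,\tilde w)=\mathcal F_{\gamma^\star}(\psi,\Pi_N\tilde w)$. Using $\mathcal F_{\gamma^\star}(\phi,\cdot)=0$, then (23), (25) and (26), we find

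$$\begin{aligned}\mathcal G_N(w)&=\mathcal F_{\gamma^\star}(\psi)+2\mathcal F_{\gamma^\star}(\psi-\phi,\Pi_N\tilde w)+\mathcal G_N(\tilde w)\\&\ge-C\epsilon_N\|\phi\|\,\|P_N\tilde z\|+\kappa'\|P_N\tilde z\|^2\\&\ge-C\epsilon_N^2\|P_Nz\|^2.\end{aligned}$$

Now take the convex combination of the variables chosen for $\gamma^\star$ and $\gamma^0$, giving $\gamma^0$ a weight $t$ equal to a large constant times $\epsilon_N^2$. It satisfies (6), (7) and (9). Hence $p^{\rm in}_{N,0}\le p^\star+C\epsilon_N^2$. Together with Step 2, this proves the theorem. ∎
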